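\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}

\title{Length of commutators in the elementary subgroup of an isotropic reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix a commutative ring $K$ with 1, a reductive group scheme $G$ over $K$, and two opposite parabolic subgroups
$P$, $P^-$ of $G$. For a commutative $K$-algebra $R$, the $R$-points of the unipotent radicals $U_P$ and $U_{P^-}$
generate a subgroup $E_P(R)$ of $G(R)$. The {\it length} $\ell_P(g)$ of $g\in E_P(R)$ is the least number of
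elements of $U_P(R)\cup U_{P^-}(R)$ with product $g$. Consider the following condition.
\begin{itemize}
\item[(E)] The subgroup $P$ is strictly proper in the sense of~\cite{PS}, and there is no maximal ideal $M$ of $K$ for which
the relative root system of $G_{K_M}$ has an irreducible component of rank 1.
\end{itemize}
This condition passes to all $K$-algebras. V. Petrov and A. Stavrova~\cite{PS} proved that under (E) the group $E_P(R)$ is
normal in $G(R)$ and is the same for all strictly proper $P$. It is then called the {\it elementary subgroup} $E(R)$.
Its perfectness was studied in~\cite{LS}, and the quotient $G(R)/E(R)$ in~\cite{St,Vo1,Vo2}.
E. Kulikova and A. Stavrova~\cite{KS} showed that the commutators $[x,y]$, $y\in E(R)$, all vanish only if $x$ is central.
In the present paper we determine how long such commutators can be.

The length itself is unbounded already on $\mathrm{SL}_3(\mathbb C[t])$, by a theorem of W. van der Kallen~\cite{vdK}.
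Nevertheless, in simply connected {\it split} groups the commutators $[x,y]$ have bounded length. Over rings of
finite dimension this is due to A. Sivatski and A. Stepanov~\cite{SiSt} in type $A_n$, and to A. Stepanov and
N. Vavilov~\cite{SV} in general; later Stepanov~\cite{Ste} removed the dependence on the ring. See~\cite{HSVZ} for a survey.
All these proofs start from the Gauss decomposition, which writes every point over a semilocal ring as a short
elementary word. For a non-split group the Gauss decomposition leaves a factor in the anisotropic kernel, and
$E(R)\neq G(R)$ may happen even if $R$ is a field and $G$ is simply connected (see~\cite{Gi}). We prove the bound for
all groups satisfying (E), with no assumption on $G(R)/E(R)$, on the residue fields, or on the structure constants.

\begin{thm}\label{th:main}
Let $G$ be a reductive group over a commutative ring $K$, and let $P$ be a parabolic subgroup satisfying {\rm (E)}.
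For every $d\ge 0$ there is a number $N$ with the following property. If $R$ is a commutative $K$-algebra whose
maximal spectrum is a Noetherian space of dimension $\le d$, then
$$
\ell_P([x,y])\le N\qquad\mbox{for all } x,y\in E(R).
$$
The same holds if $y\in E(R)$ and $x$ is any element of $G(R)$ that becomes elementary in the semilocalization of $R$
at each finite set of maximal ideals.
\end{thm}

The main step is the following replacement for the Gauss decomposition. It requires no condition on the rank.

\begin{thm}\label{th:semilocal}
Let $R$ be any commutative semilocal ring, $G$ a reductive group over $R$, and $P$ a parabolic subgroup of $G$.
Then $\ell_P$ is bounded on $E_P(R)$ by a number depending only on $\dim G$.
\end{thm}

For split groups Theorem~\ref{th:semilocal} is contained in~\cite{VSS}, and for twisted Chevalley groups see~\cite{GM}.
In general it says that $E_P(R)$ is the image of the $R$-points under a single morphism of schemes. In particular, $E_P(R)$ is
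definable in $R$; compare the discussion of the field case in~\cite[\S 2.1]{GHM}.

\begin{cor*}
{\rm (i)} Let $G$ and $R$ be as in Theorem~\ref{th:main}, and assume that $E(B)$ is perfect for all $K$-algebras $B$.
Then $E(R)$ has finite commutator width if and only if $\ell_P$ is bounded on $E(R)$.

{\rm (ii)} For any $G$ and $P$ over $K$ and any family of semilocal $K$-algebras $R_i$ one has
$G(\prod R_i)/E_P(\prod R_i)=\prod G(R_i)/E_P(R_i)$.
\end{cor*}

To prove Theorem~\ref{th:semilocal} we deform an elementary word into a polynomial in an auxiliary variable $t$,
and read it as a continued fraction at $t=\infty$. We conjugate it by the value of a coroot at a polynomial $\varphi(t)$
and expand it again. The new word has the same length, but its value at $t=0$ has acquired a unipotent factor
controlled linearly by $\varphi$. Thus a word of fixed length can absorb any number of generators. This operation is
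modelled on the multiplicativity of Mennicke symbols~\cite{BMS}, and our normalization at infinity is the one used
for slices in the affine Grassmannian~\cite{BFN}. The reduction to rank one follows O. Tavgen~\cite{Ta}.
The deduction of Theorem~\ref{th:main} from Theorem~\ref{th:semilocal} adapts the generic elements of~\cite{Ste}.

{\bf Remark.} If $G(A)=E(A)$ for all local $K$-algebras $A$, our proof bounds $\ell_P([x,y])$ for all $R$, all $x\in G(R)$ and
all $y\in E(R)$, independently of $d$. We do not know whether the dependence on $d$ can be removed in general, or whether
Theorem~\ref{th:main} holds for all $x\in G(R)$ when $G$ is simply connected.

\section{Preliminary lemmas}

All rings are commutative with 1. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. For a group scheme $H$ and an ideal
$J$ of $R$, we denote by $H(R,J)$ the kernel of $H(R)\to H(R/J)$, and shorten this to $H(J)$ if $H$ is unipotent.
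In Lemmas~\ref{lem:conj}--\ref{lem:rankone} the word {\it bounded} means bounded in terms of $\dim G$ only.

Let $R$ be semilocal and connected. We use the following facts from~\cite[Exp.~XXVI, Cor.~5.2 and \S\S 6--7]{SGA}. One has
\begin{equation}\label{eq:gauss}
G(R)=U_P(R)U_{P^-}(R)P(R).
\end{equation}
The group $P\cap P^-$ contains a maximal split torus $S$ of $G$. The non-zero weights of $S$ on $\Lie(G)$ form a
possibly non-reduced root system $\Phi$. Its coroots are cocharacters of $S$, and its Weyl group is the group of
automorphisms of $S$ induced by the elements of $G(R)$ normalizing $S$.

Let $U_\alpha$ be the root subgroup with weights $\alpha$ and, possibly, $2\alpha$. Order $\Phi$ so that the roots of
$U_P$ are positive. Let $\Psi$ be the union of the irreducible components of $\Phi$ that contain a root of $U_P$,
and let $U_\Psi^\pm$ be the product of the $U_\alpha$ over the non-divisible roots $\alpha\in\Psi^\pm$.

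\begin{lem}\label{lem:conj}
Let $R$ be semilocal and connected. Every $G(R)$-conjugate of an element of $U_\Psi^\pm(R)$ lies in $E_P(R)$ and has
length at most $5\dim G$. In particular, $E_P(R)$ is generated by $U_\Psi^+(R)$ and $U_\Psi^-(R)$.
\end{lem}
\begin{proof}
By~\eqref{eq:gauss}, any conjugate of an element of $U_P(R)$ has length at most 5. The Weyl orbit of a root $\alpha\in\Psi$ is
stable under $-1$ and has the same span as the component of $\alpha$. Hence it contains a root of $U_P$, and $U_\alpha(R)$
lies in a conjugate of $U_P(R)$. It remains to note that $U_\Psi^\pm(R)$ is a product of at most $\dim G$ groups $U_\alpha(R)$
and contains $U_{P^\pm}(R)$.
\end{proof}

Now let $R$ be any ring. Let $\lambda$ be a cocharacter of a reductive $R$-group $G$ whose weights on $\Lie(G)$ lie in
$\{0,\pm1,\pm2\}$, the weight spaces of non-zero weight being free. Let $L$ be the centralizer of $\lambda$, and let $U=U^+$ and
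$U^-$ be the unipotent radicals of the two parabolic subgroups defined by $\lambda$. Let $G_2$ be the identity component of the
centralizer of $\lambda|_{\mu_2}$. It is a reductive subgroup containing $L$, and its Lie algebra is the sum of the even weight
spaces (\cite[Prop.~A.8.10, A.8.12]{CGP}, \cite[Prop.~3.1.3]{Con}). Its subgroups of weights $\pm2$ are denoted by
$U_2$, $U_2^-$. We call $(G,\lambda)$ a {\it rank one datum} if there are $z_0\in U_2(R)$ and $v,v'\in U_2^-(R)$ such that
$$
w=(vz_0v')^{-1}\quad\mbox{satisfies}\quad w\lambda w^{-1}=\lambda^{-1}.
$$
Then $w^2\in L(R)$ and $z_0w\in U_2^-(R)U_2(R)$. Clearly, $(G_2,\lambda)$ and all base changes of $(G,\lambda)$ are rank one data too.

\begin{lem}\label{lem:datum}
In the setting of Lemma~\ref{lem:conj}, let $\alpha$ be a simple root, and let $G_\alpha$ be the centralizer of the maximal subtorus of
$\ker\alpha$. Set $\beta=2\alpha$ if $2\alpha\in\Phi$, and $\beta=\alpha$ otherwise. Then $(G_\alpha,\beta^\vee)$ is a rank one datum with
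$U^\pm=U_{\pm\alpha}$.
\end{lem}
\begin{proof}
The weights are as required, and the weight spaces are projective, hence free. The group $(G_\alpha)_2$ has maximal split torus $S$
and relative roots $\pm\beta$. Hence some element of $(G_\alpha)_2(R)$ induces on $S$ the reflection in $\beta$, and so inverts
$\beta^\vee$. By~\eqref{eq:gauss} this element lies in $U_2^-(R)U_2(R)U_2^-(R)L(R)$, and we can drop the last factor.
\end{proof}

In Lemmas~\ref{lem:inv}--\ref{lem:rankone} we fix a rank one datum over $R$, take $P=LU$, and write $E$, $\ell$ for $E_P$, $\ell_P$.
We need some more notation.

As a scheme, $U=U_1\times U_2$, where $U_1$, $U_2$ are free modules on which $\lambda$ has weights 1 and 2. The subgroup $U_2$ is
central, and $U/U_2=U_1$~\cite[Th.~2]{PS}. The same applies to $U^-$. We set
$$
V=U_2,\ \varepsilon=1\quad\mbox{if } U_1\neq0;\qquad V=1,\ \varepsilon=2\quad\mbox{if } U_1=0.
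$$
Then $U/V$ is a free module of some rank $n$, on which $\lambda$ has weight $\varepsilon$. The image of $u$ in $U/V$ is denoted by $\bar u$.

Let $\Omega=U^-LU$ be the big cell, and write $g=[g]_-[g]_0[g]_+$ for $g\in\Omega$. Recall that $\Omega$ is the non-vanishing locus of the
function $\Delta(g)$, the determinant of the map $\Lie(U)\to\Lie(G)/\Lie(LU^-)=\Lie(U)$ induced by $\Ad(g)$. On $\Omega$ one has
$\Delta(g)=\Delta([g]_0)$. In particular, if $J$ lies in the Jacobson radical of $R$, then the condition $g\in\Omega(R)$ can be
checked modulo $J$, and $G(R,J)=U^-(J)L(R,J)U(J)$.

Let $\rho$ be the action of $\mathbb G_m$ on $G$ such that $\rho(c^\varepsilon)$ is conjugation by $\lambda(c)$. It fixes $L$ and $\Delta$.
The expressions $c*x=\rho(c)x$ for $x\in U$ and $c*y=\rho(c^{-1})y$ for $y\in U^-$ are polynomial in $c$, so they make sense for all
$c\in R$. We have
\begin{equation}\label{eq:balance}
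[(c*x)\,y]_0=[x\,(c*y)]_0,
\end{equation}
one side being defined if and only if the other is. Indeed, for invertible $c$ one has $\rho(c)(x(c*y))=(c*x)y$, and the
general case follows from the case where $c$ is a variable.

An element $z\in U_2(R)$ is called {\it regular} if $zw\in\Omega(R)$, or equivalently $zw^{-1}\in\Omega(R)$. For example, $z_0$ is regular.
For regular $z$ we set $\eta(z)=[zw]_0$. This is an element of $E(R)$ of length at most 6.

Let $t$ be a variable, $\tau=t^{-1}$, $\OO=R[[\tau]]$, $\FF=R((\tau))$. We write $H_\tau$ for $H(\OO,\tau\OO)$.
Every element of $U^\pm(\FF)$ is uniquely a product of an element of $U^\pm_\tau$ and an element of $U^\pm(R[t])$, in either prescribed order. Set
$$
U^{(1)}=U_1(\OO)\times tU_2(\OO),\qquad U^{(-1)}=U_\tau=\tau U_1(\OO)\times\tau U_2(\OO).
$$
The {\it leading term} of $a\in U^{(i)}$ is the coefficient of $t^i$ in the $U_2$-coordinate of $a$.

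\begin{lem}\label{lem:inv}
Let $i=\pm1$, $w'=w^{\pm1}$, and let $a\in U^{(i)}$ have regular leading term $z$. Then $aw'\in\Omega(\FF)$,
$$
[aw']_0\in\lambda(t)^i[zw']_0L_\tau,\qquad [aw']_+\in U^{(-i)},
$$
and the leading term of $[aw']_+$ is regular. If $i=1$, then also $[aw']_-\in U^-_\tau$.
\end{lem}
\begin{proof}
Adjoin $\sigma$ with $\sigma^2=\tau$, and put $h=\lambda(\sigma)^i$. An element $a\in U(\FF)$ belongs to $U^{(i)}$ if and only if
${}^ha\in U(R[[\sigma]])$, and then ${}^ha$ is congruent to the leading term of $a$ modulo $\sigma$. Since $z$ is regular,
${}^ha\cdot w'=vlu\in\Omega(R[[\sigma]])$. Since $hw'=w'h^{-1}$, we get
$$
aw'=h^{-1}\,vlu\,h^{-1}=(h^{-1}vh)\cdot\lambda(t)^il\cdot(huh^{-1}).
$$
The ring $\FF[\sigma]$ is free over $\FF$, so $aw'\in\Omega(\FF)$ and the three factors are defined over $\FF$. Modulo $\sigma$ we have
$l\equiv[zw']_0$ and $u\equiv[zw']_+$. The element $[zw']_+$ is regular, because $[zw']_+w'^{-1}\in U^-(R)L(R)z$.
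If $i=1$, then $h^{-1}vh\equiv1$ modulo $\sigma$. All claims follow.
\end{proof}

We say that $g\in G(R[t])$ is {\it reduced of degree $m\ge0$} if
$$
g\in U^-(\FF)\cdot\lambda(t)^mL_\tau\cdot U_\tau .
$$
Then $\Delta(g)$ is a monic polynomial, and we define $c_j(g)\in(U/V)(R)$ by
$\overline{[g]_+}=\sum_{j\ge1}c_j(g)\tau^j$. A {\it letter} is an element $y\cdot(tz)\in U(R[t])$, where $y\in U(R)$ and $z\in U_2(R)$ is
regular. A {\it continued fraction of degree $m$} is an element
\begin{equation}\label{eq:fraction}
g=v\cdot\bigl(\eta(z_1)\cdots\eta(z_m)\bigr)^{-1}\cdot x_1w\,x_2w\cdots x_mw,
\end{equation}
where $v\in U^-(R[t])$ and $x_i=y_i\cdot(tz_i)$ are letters. For such $g$ we have $\ell(g(0))\le10m+1$.

\begin{lem}\label{lem:fraction}
{\rm (i)} A continued fraction of degree $m$ is reduced of degree $m$.

{\rm (ii)} Let $J$ be an ideal in the Jacobson radical of $R$. If $g$ is reduced of degree $m$, and $g$ modulo $J$ is a continued fraction
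of degree $m$, then $g$ is a continued fraction of degree $m$.

{\rm (iii)} There is a continued fraction $g$ of degree $n$ such that the elements $c_{j\varepsilon}(g)$, $1\le j\le n$, form a basis of $(U/V)(R)$.
\end{lem}
\begin{proof}
(i) Set $\gamma_m=x_1w\cdots x_mw$. We show by induction that
\begin{equation}\label{eq:gamma}
\gamma_m\in U^-_\tau\cdot\lambda(t)^m\eta(z_1)\cdots\eta(z_m)L_\tau\cdot U_\tau .
\end{equation}
Let $\gamma_{m-1}=vlr$ be the corresponding decomposition. Then $a=rx_m$ lies in $U^{(1)}$ and has leading term $z_m$, and
$$
\gamma_m=v\,{}^l[aw]_-\cdot l\,[aw]_0\cdot[aw]_+ .
$$
Conjugation by $l\in\lambda(t)^{m-1}L(\OO)$ maps $U^-_\tau$ into itself, so Lemma~\ref{lem:inv} gives~\eqref{eq:gamma}.
It also shows that for $m\ge1$ the leading term of $[\gamma_m]_+=[aw]_+$ is regular. Note that $a$ is recovered as
$\bigl[[\gamma_m]_+w^{-1}\bigr]_+$.

(ii) If $m=0$, then $g=vg'$ with $v\in U^-(R[t])$ and $g'\in G_\tau\cap G(R[t])=1$. Let $m\ge1$ and $u=[g]_+$. The leading term of $u$ is
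regular modulo $J$, hence regular. By Lemma~\ref{lem:inv} the element $a=[uw^{-1}]_+$ lies in $U^{(1)}$ and has a regular leading term $z$.
It can be uniquely written as $a=rx$, where $r\in U_\tau$ and $x=y\cdot(tz)$ is a letter. We have $[aw]_+=u$ and
$uw^{-1}\in U^-(\FF)[aw]_0^{-1}a$, where $[aw]_0\in\lambda(t)\eta(z)L_\tau$. Therefore,
$$
g'=\eta(z)\,g\,w^{-1}x^{-1}
$$
is reduced of degree $m-1$. This construction commutes with reduction modulo $J$. By the proof of (i), when applied to a continued
fraction it removes the last letter. By induction $g'$ is a continued fraction, and so is $g=\eta(z)^{-1}g'xw$.

(iii) Take $m=n$, $v=1$ and all $z_i=z_0$ in~\eqref{eq:fraction}. Let $\gamma=x_{n-j+1}w\cdots x_nw$ be the product of the last $j$ factors.
By~\eqref{eq:gamma}, $\gamma=v'lu$ with $v'\in U^-_\tau$ and $l\in\lambda(t)^jL(\OO)$. For any $\delta\in U(\OO)$ we have $\delta v'\in\Omega(\OO)$ and
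$[\delta v']_+\equiv\delta$ modulo $\tau$. Since $[\delta\gamma]_+=l^{-1}[\delta v']_+l\cdot u$, we obtain
$$
\overline{[\delta\gamma]_+}\equiv\bar u+\tau^{j\varepsilon}\theta(\bar\delta|_{\tau=0})\pmod{\tau^{j\varepsilon+1}},
$$
where $\theta$ is an automorphism of $(U/V)(R)$ independent of $\delta$. Taking $\delta=[\gamma_{n-j}]_+\in U_\tau$, we see that
$c_{j\varepsilon}(g)$ depends only on the last $j$ letters. Taking $\delta\in U(R)$, we see that it assumes all values as $y_{n-j+1}$ varies.
Hence we can choose $y_n,y_{n-1},\ldots,y_1$ one after another so as to get any prescribed basis.
\end{proof}

\begin{lem}\label{lem:twist}
Let $J$ be an ideal in the Jacobson radical of $R$, let $g$ be reduced of degree $m$, and let $\varphi=1+\sum_{j\ge1}\varphi_jt^j$ be a
polynomial with all $\varphi_j\in J$. Then there are a reduced element $g'$ of degree $m$ and $x\in U(J)$ such that
$$
g'\equiv g\pmod J,\qquad g(0)\in U^-(J)\,g'(0)\,x,\qquad \bar x=\sum_{j\ge1}\varphi_jc_j(g).
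$$
\end{lem}
\begin{proof}
The algebra $R[G]$ is generated by finitely many functions $f$ such that $f(\rho(c)h)=c^kf(h)$ for some $k=k(f)\in\mathbb Z$.
Those with $k<0$ vanish on $P$. Take $q\ge1$ exceeding all $|k(f)|$.

The ring $R[t]/\Delta(g)$ is finite over $R$, so $J$ maps into its Jacobson radical and $\varphi$ is invertible in it. Hence $\Delta(g)$ is
invertible modulo $\varphi^q$, that is, $g$ lies in $\Omega$ modulo $\varphi^q$. Since $J[t]+\varphi^qR[t]=R[t]$, there is $v\in U^-(J[t])$ such that
$v^{-1}g$ lies in $P$ modulo $\varphi^q$. The polynomial $\varphi$ is not a zero divisor, and by the choice of $q$ the element
$$
g^*=\rho(\varphi)(v^{-1}g)\in G(R[t,\varphi^{-1}])
$$
belongs to $G(R[t])$. Clearly, $g^*\equiv g$ modulo $J$, $g^*(0)=v(0)^{-1}g(0)$, and $\Delta(g^*)=\Delta(g)$.

Thus $g$ and $g^*$ both lie in $\Omega(B)$, where $B=R[t,\Delta(g)^{-1}]\subseteq\FF$. Comparing their decompositions over the larger ring
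$B[\varphi^{-1}]$, we find that $[g^*]_0=[g]_0$ and $[g^*]_+=\varphi*[g]_+$. Write $\varphi*[g]_+=u\cdot x(t)$ with $u\in U_\tau$ and
$x(t)\in U(R[t])$. Then $x(t)\equiv1$ modulo $J$, and $\overline{x(t)}$ is the polynomial part of $\varphi\cdot\sum c_j(g)\tau^j$.
The elements $g'=g^*x(t)^{-1}$ and $x=x(0)$ have the required properties.
\end{proof}

For an ideal $J$ of $R$, let $E(J)$ be the group generated by $U(J)$ and $U^-(J)$, and let $E(R,J)$ be its normal closure in $E(R)$.
Note that in the next two lemmas the ring is arbitrary.

\begin{lem}\label{lem:EJ}
If $J$ lies in the Jacobson radical of $R$, then $\ell$ is bounded on $E(J)$.
\end{lem}
\begin{proof}
Fix a continued fraction $g_0$ as in Lemma~\ref{lem:fraction}~(iii). Let $\mathcal G$ be the set of all reduced elements of degree $n$ that are
congruent to $g_0$ modulo $J$. Set
$$
T_0=\{g(0)\mid g\in\mathcal G\},\qquad T=T_0\,U(J).
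$$
By Lemma~\ref{lem:fraction}~(ii), all elements of $T$ have length at most $10n+2$.

Obviously, $\mathcal G$ is stable under left multiplication by $U^-(J)$ and under conjugation by $L(R,J)$. It is also stable under right
multiplication by any $y\in U^-(J)$, since $U_\tau y\subseteq yG_\tau=yU^-_\tau L_\tau U_\tau$. Hence
\begin{equation}\label{eq:T0}
U^-(J)T_0=T_0U^-(J)=T_0,\qquad T_0l=lT_0\quad\mbox{for } l\in L(R,J).
\end{equation}
For every $g\in\mathcal G$ the elements $c_{j\varepsilon}(g)$, $1\le j\le n$, form a basis, because they do so modulo $J$. Given $u\in U(J)$, we can
therefore choose $\varphi$ in Lemma~\ref{lem:twist} so that $\bar x=-\bar u$. Then $g(0)u\in T_0V(J)$. This proves the key equality
\begin{equation}\label{eq:T}
T=T_0\,V(J).
\end{equation}

For $X\in\{1,U_2,U\}$ and $Y\in\{U_2^-,U^-\}$, let $H(X,Y)\subseteq L(R,J)$ be the group generated by all $[xy]_0$ with $x\in X(J)$, $y\in Y(J)$.
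Let $E_Y$ be the group generated by $U(J)$ and $Y(J)$. By~\eqref{eq:T} and~\eqref{eq:T0},
$$
T\,Y(J)=T_0V(J)Y(J)\subseteq T_0\,U^-(J)H(V,Y)U(J)=H(V,Y)\,T.
$$
Hence the set $H(V,Y)T$ is stable under right multiplication by $E_Y$, and
\begin{equation}\label{eq:EY}
E_Y\subseteq T^{-1}H(V,Y)\,T.
\end{equation}
Further, $g\mapsto[g]_0$ is a homomorphism on $E_Y\cap U^-(R)L(R)$, and it sends $xy[xy]_+^{-1}$ to $[xy]_0$. Hence
\begin{equation}\label{eq:HY}
H(U,Y)\subseteq U^-(J)E_Y.
\end{equation}

{\bf Case 1: $U_1=0$.} Here $V=1$ and $H(V,U^-)=1$. By~\eqref{eq:EY} and~\eqref{eq:HY}, the length is bounded on $E(J)=E_{U^-}$ and
on $H(U,U^-)$.

{\bf Case 2: $U_1\neq0$.} Here $V=U_2$. By Case 1 applied to $(G_2,\lambda)$, the length is bounded on $H(U_2,U_2^-)$.
By~\eqref{eq:EY} and~\eqref{eq:HY} with $Y=U_2^-$, it is bounded on $H(U,U_2^-)$. The anti-automorphism $g\mapsto wg^{-1}w^{-1}$ preserves $\Omega$,
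commutes with $g\mapsto[g]_0$, and maps $U_2(J)U^-(J)$ onto $U(J)U_2^-(J)$. Therefore, ${}^wH(U_2,U^-)=H(U,U_2^-)$, and the length is bounded on
$H(U_2,U^-)$. It remains to apply~\eqref{eq:EY} with $Y=U^-$.
\end{proof}

\begin{lem}\label{lem:ERJ}
If $J$ lies in the Jacobson radical of $R$, then $\ell$ is bounded on $E(R,J)$.
\end{lem}
\begin{proof}
The group $E(J)$ is normal in $G(R,J)=U^-(J)L(R,J)U(J)$, and so are all its conjugates under $E(R)$. Choose bases of the four modules
$U_1^\pm(R)$, $U_2^\pm(R)$, and regard their members as elements of $U^\pm(R)$. Let $C$ consist of these elements, their inverses, and 1. Then
$$
N=\prod_{c\in C}{}^cE(J)
$$
is a subgroup of $E(R,J)$, and by Lemma~\ref{lem:EJ} the length is bounded on $N$. We show that $U(R)$ normalizes $N$. By symmetry so does
$U^-(R)$, and then $N=E(R,J)$.

An element $g\in G(R,J)$ lies in $N$ if and only if $[g]_0\in N$. For $x\in U(R)$ and $l\in L(R,J)$ we have ${}^xl\in lU(J)$. Hence ${}^xN\subseteq N$
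as soon as $[{}^xy]_0=[xy]_0\in N$ for all $y$ in some generating set of $U^-(J)$. Every element of $U(R)$ is a product of multiples $ca$ of basis
vectors $a$, where $c\in R$, so we may assume that $x=ca$.

If $a\in U_1(R)$, then $x=c*a$, and $[xy]_0=[a(c*y)]_0\in N$ by~\eqref{eq:balance}. Let $a\in U_2(R)$. The group $U^-(J)$ is generated by $U_2^-(J)$ and
the elements $j*b$, where $j\in J$ and $b$ is a basis vector of $U_1^-(R)$. For $y\in U_2^-(J)$, formula~\eqref{eq:balance} for $G_2$ gives
$[xy]_0=[a(cy)]_0\in N$. For $y=j*b$, formula~\eqref{eq:balance} for $G$ gives $[xy]_0=[b^{-1}(j*x)b]_0$, which lies in $N$ because $j*x\in U(J)$.
\end{proof}

\begin{lem}\label{lem:rankone}
If $R$ is semilocal, then $\ell$ is bounded on $E(R)$.
\end{lem}
\begin{proof}
Let $J$ be the Jacobson radical and $N=E(R,J)$. Let $M_1,\ldots,M_r$ be the maximal ideals with finite residue fields, and let $M_0$ be the
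intersection of the remaining ones. Then $R/J=\prod_{i=0}^rR/M_i$. Set $I_i=\bigcap_{j\neq i}M_j$, and choose $e_i\in I_i$ congruent to 1 modulo $M_i$.
The groups $E(I_i)$ generate $E(R)$.

We claim that $E(I_i)$ and $E(I_j)$ commute modulo $N$ if $i\neq j$. This is clear for generators of the same sign. Let $x\in U(I_i)$ and $y\in U^-(I_j)$.
Modulo $N$ we may replace them by $x'=e_i*x$ and $y'=e_j*y$. Modulo each maximal ideal one of $x'$, $y'$ is trivial. Hence $x'y'\in\Omega(R)$, and
$[x'y']_-\equiv y'$, $[x'y']_+\equiv x'$ modulo $J$. By~\eqref{eq:balance},
$$
[x'y']_0=[y^{-1}(e_ie_j*x)y]_0\in N,
$$
since $e_ie_j\in J$. Thus $x'y'\equiv y'x'$ modulo $N$, as claimed.

Let $\Gamma_i$ be the image of $E(I_i)$ in $E(R)/N$. Words in the commuting groups $\Gamma_i$ can be multiplied factor by factor. By Lemma~\ref{lem:ERJ}, it is
therefore enough to bound $\ell$ on $E(I_0)$, and to bound the length on each $\Gamma_i$, $i\ge1$, with respect to the images of $U^\pm(I_i)$.

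{\bf Case 1: $i=0$.} Let $g=u_1\cdots u_k$, where $u_j\in U^\pm(I_0)$. For a variable $X$, put $g(X)=(X*u_1)\cdots(X*u_k)$. Consider the ideals
$A_0=XI_0[X]$ and $A_1=(X-1)I_0[X]$ of $R[X]$. Then
$$
g(X)\in E(R[X],A_0),\qquad g(X)^{-1}g\in E(R[X],A_1).
$$
After localization at $1+A_\nu$ the ideal $A_\nu$ lies in the Jacobson radical. By Lemma~\ref{lem:ERJ} there are $F_\nu\in1+A_\nu$, $\nu=0,1$, such that
both elements have bounded length over $R[X,(F_0F_1)^{-1}]$. Since $F_0(0)=F_1(1)=1$, the polynomial $F_0F_1$ is non-zero over every residue field of $R$.
Over the finite residue fields it equals 1. Hence $F_0(a)F_1(a)$ is invertible for some $a\in R$, and $g=g(a)\cdot g(a)^{-1}g$ has bounded length.

{\bf Case 2: $i\ge1$.} Let $k=R/M_i$ have characteristic $p$. The group $\Gamma_i$ is generated by copies of $U(k)$ and $U^-(k)$. It is a central
extension of $E(k)$, because $G(R,J)\subseteq N\cdot L(R,J)$ and $[L(R,J),U^\pm(R)]\subseteq U^\pm(J)$.

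If $|k|\le3$, then the index of the center of $\Gamma_i$ and the order of its abelianization are bounded. By Schur's theorem the order of
$\Gamma_i$ is bounded, and we are done.

Let $|k|\ge4$. Take $c\in R^\times$ such that $c^2\neq1$ in $k$. Applying the automorphism $\rho(c)$ of $G_2$ to $z_0w$, we get
$(cz_0)\lambda(c)w\in U_2^-(R)U_2(R)$. Hence $\lambda(c)\in E(R)$, and by the claim it acts on $\Gamma_i$ as an inner automorphism. It has no non-trivial
fixed points on the finite groups $U^\pm(k)$, so all their elements are commutators with $\lambda(c)$. Thus $\Gamma_i$ is perfect.

By Lemma~\ref{lem:conj} over $k$, the quotient of $E(k)$ by its center is a product of at most $\dim G$ finite simple groups of Lie type in characteristic $p$,
of bounded rank. The perfect group $\Gamma_i$ is a central extension of this product. Its center $Z$ has bounded order, since the Schur multipliers of
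these simple groups have bounded order~\cite[\S6.1]{GLS}. Each of the simple groups is a product of 25 Sylow $p$-subgroups~\cite{LP}. The Sylow $p$-subgroups
of $E(k)$ are the conjugates of $U_\Psi^+(k)$, and by Lemma~\ref{lem:conj} their elements have bounded length. Hence the length on $\Gamma_i/Z$ is at most
some bounded number $W$. Then $Z$ is generated by elements of length at most $2W+1$, and the length on $\Gamma_i$ is at most $W+(2W+1)|Z|$.
\end{proof}

We now return to a group $G$ over $K$ satisfying (E). We identify the schemes $U_P$ and $U_{P^-}$ with vector bundles, so that the identity corresponds to
zero~\cite[Exp.~XXVI, Cor.~2.5]{SGA}. Besides normality of the elementary subgroup, we use the following dilation principle
(\cite[\S3]{St}, cf.~\cite[Lemma~15]{PS}). {\it If $B$ is a $K$-algebra, $s\in B$, and $g(Z)\in E(B_s[Z])$ satisfies $g(0)=1$, then for some $k\ge0$ the element
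$g(s^kZ)$ is the image of an element $h(Z)\in E(B[Z])$ with $h(0)=1$.}

\begin{lem}\label{lem:deep}
Assume {\rm (E)}. Let $A$ be a $K$-algebra and $s\in A$, and let $x\in G(A)$ become elementary over $A_s$. Then there are numbers $m$ and $N_1$ such that
$$
\ell_P([x,y(c)])\le N_1
$$
for every $A$-algebra $R$, every $y(t)\in G(R[t])$ with $y(0)=1$, and every $c\in s^mR$.
\end{lem}
\begin{proof}
Let $B=A[G]$, let $I$ be its augmentation ideal, and let $\gamma\in G(B)$ be the generic point. Set $D=B[t,t^{-1}I]\subseteq B[t,t^{-1}]$.
Then $\gamma\equiv1$ modulo $tD$.

Since $E(B_s)$ is normal, over $B_s$ we can write $[x,\gamma]=u_1\cdots u_r$, where $u_i\in U_{P^\pm}(B_s)$. Let $u_i^0\in U_{P^\pm}(A_s)$ be the value of $u_i$ at the
identity of $G$, so that $u_1^0\cdots u_r^0=1$. Over $D_s$ we have $u_i=u_i^0+tv_i$ for some vectors $v_i$. The element
$$
g(Z)=\prod_{i=1}^r(u_i^0+Zv_i)\in E(D_s[Z])
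$$
satisfies $g(0)=1$ and $g(t)=[x,\gamma]$. Choose $k$ and $h(Z)\in E(D[Z])$ by the dilation principle.

Set $D_k=D[Z]/(t-s^kZ)$. Since $t$ is not a zero divisor in $D$, the element $Z$ is not a zero divisor in $D_k$. The point
$q=h(Z)^{-1}[x,\gamma]\in G(D_k)$ is trivial modulo $Z$, and it is trivial over $(D_k)_s$. Hence for each of the finitely many generators $f$ of $I$ we have
$f(q)=Zf'$, where $s^jf'=0$ for a suitable $j$. The homomorphism $D_k\to D_{k+j}$, $Z\mapsto s^jZ$, kills all these elements. Thus $[x,\gamma]\in E(D_m)$ for
$m=k+j$. Let $N_1$ be its length.

The point $y(t)$ defines a homomorphism $B\to R[t]$ that maps $I$ into $tR[t]$, and so extends to $D$. Write $c=s^mc'$. The substitution $t\mapsto c$,
$Z\mapsto c'$ gives a homomorphism $D_m\to R$ that sends $\gamma$ to $y(c)$.
\end{proof}

\section{The proofs}

\begin{proof}[Proof of Theorem~\ref{th:semilocal}]
A semilocal ring is a finite product of connected ones, so we may assume that $R$ is connected. We use the notation of Lemma~\ref{lem:conj}.
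For a simple root $\alpha\in\Psi$, let $E_\alpha$ be the group generated by $U_\alpha(R)$ and $U_{-\alpha}(R)$. By Lemmas~\ref{lem:datum} and~\ref{lem:rankone}
there is a number $k$, depending only on $\dim G$, such that $E_\alpha=(U_\alpha(R)U_{-\alpha}(R))^k$ for all $\alpha$. Each $E_\alpha$ contains an element inducing the
reflection in $\alpha$, and every non-divisible root is conjugate to a simple one. Hence the groups $E_\alpha$ generate $E_P(R)$.

Write $U_\Psi^\pm=U_{\pm\alpha}\ltimes Q^\pm$, where $Q^\pm$ corresponds to the roots of $\Psi^\pm$ not proportional to $\alpha$. Both groups $Q^\pm(R)$ are normalized
by $E_\alpha$. Therefore, the set
$$
\Sigma=\bigl(U_\Psi^+(R)U_\Psi^-(R)\bigr)^k=E_\alpha\cdot\bigl(Q^+(R)Q^-(R)\bigr)^k
$$
is stable under left multiplication by every $E_\alpha$, and so $\Sigma=E_P(R)$. By Lemma~\ref{lem:conj}, $\ell_P\le10k\dim G$ on $\Sigma$.
\end{proof}

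\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $N_0$ be the bound of Theorem~\ref{th:semilocal}. Set $X=(U_P\times U_{P^-})^{N_0}$, and let $\pi:X\to G$ be the product map. Embed $X$ as a closed
subscheme into an affine space with coordinates $b=(b_1,\ldots,b_r)$. The graph of $\pi$ is defined by finitely many polynomials $F_j\in K[G][b]$. Let $e\ge1$
bound their degrees in $b$, and set
$$
A=K[G][s,b]\big/\bigl(s^eF_j(b/s)\bigr)_j .
$$
Over $A_s$ the generic point of $G$ equals $\pi(b/s)$, and so is elementary. Let $m$ and $N_1$ be the numbers that Lemma~\ref{lem:deep} provides for this point.
Next, since the elementary subgroup is normal over the rings $K[G\times U_{P^\pm}]$, there is $N_2$ such that
\begin{equation}\label{eq:N2}
\ell_P({}^gh)\le N_2\,\ell_P(h)
\end{equation}
for all $K$-algebras $R$ and all $g\in G(R)$, $h\in E(R)$. The numbers $m$, $N_1$, $N_2$ depend only on $G$ and $P^\pm$.

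Now let $R$, $x$, $y$ be as in the theorem. We construct $s_0,\ldots,s_d\in R$ that generate the unit ideal and satisfy $x\in\pi(X(R_{s_i}))$. Suppose that
$s_0,\ldots,s_{i-1}$ are chosen, and that their common zero set in $\Max(R)$ has dimension at most $d-i$. If this set is empty, take $s_i=0$. Otherwise pick a point on
each of its irreducible components, and let $R'$ be the semilocalization at these points. By Theorem~\ref{th:semilocal}, $x\in\pi(X(R'))$. Hence
$x\in\pi(X(R_{s_i}))$ for some $s_i$ that vanishes at none of the chosen points. The dimension of the common zero set drops, and after $d+1$ steps this set is empty.

Write a preimage of $x$ in $X(R_{s_i})$ as $b/s$, where $b\in R^r$ and $s$ is a power of $s_i$. The defining relations of $A$ hold for $(x,s,b)$ in $R_{s_i}$.
They are homogeneous of degree $e\ge1$ in $(s,b)$, so they hold in $R$ after we multiply $s$ and $b$ by a further power of $s_i$. Thus, replacing each $s_i$ by a power,
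we obtain homomorphisms $A\to R$ that send the generic point to $x$ and $s$ to $s_i$.

Choose $c_i\in s_i^mR$ with $c_0+\cdots+c_d=1$. Multiplying all factors in an elementary expression of $y$ by $t$, we get $y(t)\in E(R[t])$ with $y(0)=1$ and $y(1)=y$. Set
$$
a_i=c_0+\cdots+c_{i-1},\qquad y_i(t)=y(a_i)^{-1}y(a_i+t).
$$
Then $y_i(0)=1$ and $y=y_0(c_0)\cdots y_d(c_d)$. The identity $[x,gh]=[x,g]\cdot{}^g[x,h]$ gives
$$
[x,y]=\prod_{i=0}^d{}^{y(a_i)}[x,y_i(c_i)].
$$
By Lemma~\ref{lem:deep} and~\eqref{eq:N2}, we conclude that $\ell_P([x,y])\le(d+1)N_1N_2$.
\end{proof}

Under the assumption of the Remark in the Introduction, the generic point of $G$ is elementary on the members of a finite principal open cover of
$\Spec K[G]$. We can then apply Lemma~\ref{lem:deep} with $A=K[G]$, and use the pull-back of this cover along $x$ in place of $s_0,\ldots,s_d$. This gives a bound valid for all
$R$ and all $x\in G(R)$.

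\begin{proof}[Proof of the Corollary]
(i) If the commutator width is finite, then $\ell_P$ is bounded by Theorem~\ref{th:main}. Conversely, the generic points of $U_{P^\pm}$ are products of commutators in
$E(K[U_{P^\pm}])$. Hence all generators of $E(R)$ are products of a fixed number of commutators.

(ii) The functor $G$ commutes with products of rings because $G$ is affine. By Theorem~\ref{th:semilocal}, $E_P(\prod R_i)=\prod E_P(R_i)$.
\end{proof}

\end{document}
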